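# A short proof that Wick squares are essentially self-adjoint in Hadamard representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that the Wick square of a free scalar field, smeared with a sum of squares of test functions, is essentially self-adjoint on the Wightman domain of every quasi-free Hadamard state. We give an elementary proof that works for every real test function. The identity $|z|^2=\operatorname{Re}z^2+2(\operatorname{Im}z)^2$ and the classical energy estimate show that the one-particle part of the Wick square is bounded. A telescoping sum over particle number finishes the proof. The same sum proves Sanders' reduction theorem for Wick polynomials with derivatives, without positivity assumptions.

## 1. Results

Let $M$ be a globally hyperbolic spacetime of dimension $d\ge2$. Let $\omega$ be a quasi-free state of a real scalar field $\Phi$ whose two-point distribution satisfies the Hadamard condition

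$$WF(\omega_2)\subset (V^-\setminus0)\times(V^+\setminus0). \tag{H}$$

Here $V^\pm$ are the closed future and past cones in $T^*M$. For the *free field* we also have

$$\omega_2(p,h)-\omega_2(h,p)=i\int p\,Eh, \tag{CCR}$$

where $E$ is the difference of the advanced and retarded Green operators of the Klein–Gordon operator. The *Wightman domain* $D$ is the span of the vectors $\Phi(h_1)\cdots\Phi(h_n)\Omega$ in the GNS space. The state need not be pure.

**Theorem 1.** *For the free field and every real $f\in C_c^\infty(M)$, the Wick square $T={:}\Phi^2{:}(f)$ is essentially self-adjoint on $D$. Its compression $T_1$ to the one-particle space is bounded.*

**Theorem 2.** *Assume (H), but neither (CCR) nor a field equation. Let $T$ be a second-order Wick polynomial with any number of derivatives and with real coefficients in $C_c^\infty(M)$. Then $T$ is essentially self-adjoint on $D$ if and only if its compression $T_1$ is essentially self-adjoint on the one-particle part of $D$.*

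### Previous results

Langerholc and Schroer [9] treated the Minkowski vacuum, and Baez [1] treated ground states on spatially compact ultrastatic spacetimes.

The general result is due to Sanders [12]. His Theorem 5.8 is the self-adjointness statement of Theorem 1 when $f$ is a finite sum of squares of real test functions. His Theorem 5.4 is the "if" part of Theorem 2 for sums of terms ${:}(Q\Phi)^2{:}(f)$, with $f$ of that form and $Q$ a real differential operator. I know of no later proof, and the result is still quoted with this restriction in [10, Remark 4.3].

Sanders' proof has two parts. On the one-particle space it uses Sobolev wave front sets, the Duistermaat–Hörmander propagation of singularities theorem, and a regularity bootstrap. The passage to Fock space uses Konrady's trick, two applications of Wüst's theorem, and a number-weighted quantum energy inequality. That inequality is proved by Fourier analysis with a partition of unity by squares.

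### What is new

The new ingredient is the one-particle argument of Section 3. It shows that the existence of Wick squares, together with (CCR), already forces $T_1$ to be bounded. Boundedness was left open in [12, Section 6]. In our proof, microlocal analysis serves only to define $T$.

The Fock space argument of Section 4 is Carleman's classical argument for Jacobi matrices [6]. It has been used in Fock space before, for example by Falconi [7], and essential self-adjointness of abstract quadratic Hamiltonians with a Hilbert–Schmidt pair term is proved in [4]. I claim no novelty for that argument. The observation here is that it replaces the whole second part of Sanders' proof and needs no positivity.

No result of [4], [7] or [12] is used. The appendix proves the two standard background facts we need: the existence of $T$ and the energy estimate.

As in [12], we do not decide when $T_1$ is essentially self-adjoint in the presence of derivatives. Sanders' separate result on monotone approximation [12, Theorem 5.3] is neither needed nor reproved.

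## 2. The operator

This section recalls the standard definitions [5]. Integrals over $M$ and the $L^2$ norm $\|\cdot\|_2$ refer to the metric volume. Inner products are linear in the second entry.

Let $\mathfrak h$ be the Hilbert space obtained from $C_c^\infty(M)$ with the form $\omega_2(\bar p,h)$, and let $\kappa:C_c^\infty(M)\to\mathfrak h$ be the canonical map. Put $Wh=\omega_2(\cdot,h)$. This function is smooth, because no covector in $WF(\omega_2)$ has a zero component [8, Theorem 8.2.12]. Thus

$$\langle\kappa p,\kappa h\rangle=\int\bar p\,Wh. \tag{1}$$

The GNS space is the symmetric Fock space $\bigoplus_n\mathcal H_n$ over $\mathfrak h$, and $\Phi(h)=a^*(\kappa h)+a(\kappa\bar h)$. By induction on $n$, the domain $D$ is the algebraic direct sum of the algebraic symmetric tensor powers $D_n$ of $D_1=\kappa(C_c^\infty(M))$.

First let $P$ be an operator whose kernel is a finite sum $F=\sum_jc_j\,p_j\otimes p_j$, with real numbers $c_j$ and real test functions $p_j$. The corresponding normally ordered product is

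$$T=\sum_jc_j\,{:}\Phi(p_j)^2{:}=\sum_jc_j\big(a^*(\kappa p_j)^2+2a^*(\kappa p_j)a(\kappa p_j)+a(\kappa p_j)^2\big).$$

With $g=(\kappa\otimes\kappa)F\in\mathcal H_2$, this reads

$$T\eta=B_n\eta+X_n\eta+B_{n-2}^*\eta\qquad(\eta\in D_n). \tag{2}$$

Here $B_{-1}=B_{-2}=0$, and

$$B_n\eta=\sqrt{(n+1)(n+2)}\,\operatorname{Sym}(g\otimes\eta),\qquad X_n=T_1\otimes1\otimes\cdots\otimes1+\dots+1\otimes\cdots\otimes1\otimes T_1.$$

In particular $B_n:\mathcal H_n\to\mathcal H_{n+2}$ has norm at most $(n+2)\|g\|$. By (1), the symmetric operator $T_1$ and the *pair vector* $g$ are determined by

$$T_1\kappa h=2\kappa(PWh),\qquad\langle g,\kappa h\otimes\kappa h\rangle=\int (Wh)\,PWh. \tag{3}$$

Now consider a real second-order Wick polynomial. After integration by parts and symmetrisation it has the form $T=\int{:}\Phi P\Phi{:}$, where $P$ is a real, formally self-adjoint differential operator with compactly supported coefficients. It is defined as the strong limit on $D$ of the operators above, as their kernels approach the kernel of $P$. Formulas (2) and (3) pass to this limit, with $g\in\mathcal H_2$ (Appendix A). For the Wick square, $P$ is multiplication by $f$.

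## 3. The one-particle part of a Wick square is bounded

Let $K=\operatorname{supp}f$. Choose $\rho\in C_c^\infty(M)$ with $\rho\ge0$ and $\rho=1$ on $K$. Let $g_\rho$ be the pair vector of ${:}\Phi^2{:}(\rho)$. The energy estimate for the wave equation (Appendix B) gives $c>0$ such that

$$\int\rho\,(Eh)^2\le c^2\|h\|_2^2 \tag{4}$$

for all real test functions $h$ supported in $K$.

Take such an $h$ with $\|h\|_2=1$, and put $u=Wh$ and $s=\|\kappa h\|^2=\int hu$. For real $p$ we have $\omega_2(h,p)=\overline{\omega_2(p,h)}$, so (CCR) says that $\operatorname{Im}u=\frac12Eh$. Apply Cauchy–Schwarz, then the identity $|u|^2=\operatorname{Re}u^2+2(\operatorname{Im}u)^2$, then (3) and (4):

$$s^2\le\int\rho\,|u|^2=\operatorname{Re}\langle g_\rho,\kappa h\otimes\kappa h\rangle+\frac12\int\rho\,(Eh)^2\le\|g_\rho\|\,s+\frac{c^2}2.$$

Hence $s\le\|g_\rho\|+c$. Put $C^2=2(\|g_\rho\|+c)$. Splitting into real and imaginary parts gives

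$$\|\kappa w\|\le C\|w\|_2\quad\text{for all complex test functions $w$ supported in }K. \tag{5}$$

Now let $h\in C_c^\infty(M)$ be arbitrary. Then $w=fWh$ is a test function supported in $K$. By (1) and (5),

$$\|w\|_2^2=\langle\kappa(fw),\kappa h\rangle\le C\|f\|_\infty\|w\|_2\,\|\kappa h\|.$$

Therefore, by (3) and (5),

$$\|T_1\kappa h\|=2\|\kappa w\|\le2C\|w\|_2\le2C^2\|f\|_\infty\|\kappa h\|.$$

So $T_1$ is bounded. A bounded, densely defined symmetric operator is essentially self-adjoint, so Theorem 1 follows from Theorem 2. $\square$

## 4. Proof of Theorem 2

Suppose that $T_1$ is essentially self-adjoint on $D_1$. Then $X_n$ is essentially self-adjoint on $D_n$, so $X_n^*$ is self-adjoint. This is immediate when $T_1$ is bounded, as in Theorem 1. In general it is the basic property of second quantisation [11, Section VIII.10, Example 2].

Let $\psi=(\psi_n)$ satisfy $T^*\psi=\pm i\psi$. We must show that $\psi=0$. Testing against $\eta\in D_n$ and using (2), we find that $\psi_n\in\operatorname{Dom}X_n^*$ and

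$$X_n^*\psi_n+B_n^*\psi_{n+2}+B_{n-2}\psi_{n-2}=\pm i\psi_n.$$

Put $j_n=\operatorname{Im}\langle B_n\psi_n,\psi_{n+2}\rangle$, with $j_{-1}=j_{-2}=0$. Apply $\langle\psi_n,\cdot\rangle$ and take imaginary parts. The term containing $X_n^*$ drops out, leaving

$$j_n-j_{n-2}=\pm\|\psi_n\|^2.$$

The sign does not depend on $n$, so $|j_n|=\|\psi_n\|^2+\|\psi_{n-2}\|^2+\cdots$. In particular $|j_{m+2k}|\ge\|\psi_m\|^2$ for all $m,k\ge0$. Thus

$$\sum_{k\ge0}\frac{\|\psi_m\|^2}{m+2k+2}\le\sum_{n\ge0}\frac{|j_n|}{n+2}\le\|g\|\sum_{n\ge0}\|\psi_n\|\,\|\psi_{n+2}\|\le\|g\|\,\|\psi\|^2.$$

The harmonic series diverges, so every $\psi_m$ vanishes. Hence $T$ is essentially self-adjoint.

Conversely, suppose that $T_1^*v=\pm iv$ for some nonzero $v\in\mathfrak h$. By (2), $v\in\operatorname{Dom}T^*$ and $T^*v=\pm iv+B_1v$. Then $\langle v,T^*v\rangle=\pm i\|v\|^2$ is not real, so $T$ is not essentially self-adjoint. $\square$

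## Appendix: standard background

### A. Existence of Wick polynomials

This construction goes back to [5], and it is needed even to state the theorems. The kernel $F$ of the differential operator $P$ has wave front set in

$$\Gamma=\{(x,k;x,-k):k\ne0\}.$$

Take finite sums $F_\nu$ as in Section 2, supported in a fixed compact set, with $F_\nu\to F$ in Hörmander's space $\mathcal D'_\Gamma$. To obtain them, approximate $F$ by smooth kernels [8, Theorem 8.2.3], approximate those by finite sums of products, take real symmetric parts, and polarise. Let $P_\nu$ and $g_\nu$ be the corresponding operators and pair vectors.

By (2) and (3), the following two facts suffice. They show that the strong limit on $D$ exists, satisfies (2) and (3), and is independent of the sequence.

*(i) For smooth $u$, $P_\nu u\to Pu$ in $C_c^\infty(M)$.* By a partition of unity, assume that $u$ is compactly supported in a chart. Let $\chi$ be a cutoff supported in a chart. The Fourier transform of $\chi(P_\nu-P)u$ at $k$ is that of $(\chi\otimes u)(F_\nu-F)$ at $(k,0)$, after absorbing the volume density into $u$. Since $\Gamma$ contains no covector $(k,0)$, this tends to zero uniformly with every polynomial weight, by the definition of convergence in $\mathcal D'_\Gamma$.

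*(ii) The sequence $g_\nu$ is Cauchy.* Put $G=F_\nu-F_\mu$ and $U(x,y,x',y')=\omega_2(x,x')\,\omega_2(y,y')$. Then

$$\|g_\nu-g_\mu\|^2=U(G\otimes G).$$

We use two standard continuity properties of Hörmander's spaces ([8, Section 8.2], [3]). The tensor product is sequentially continuous. Pairing with $U$ is sequentially continuous on distributions in $\mathcal D'_\Lambda$ with fixed compact support, provided $WF(U)\cap(-\Lambda)=\emptyset$.

By the first property, $G\otimes G\to0$ in $\mathcal D'_\Lambda$ as $\nu,\mu\to\infty$, where $\Lambda=((\Gamma\cup0)\times(\Gamma\cup0))\setminus0$. A covector $(k,l,k',l')$ in $-\Lambda$ has $l=-k$ and $l'=-k'$. By (H), a covector in $WF(U)$ has $k,l\in V^-$ and $k',l'\in V^+$. The cones contain no line, so these two sets are disjoint. By the second property, $U(G\otimes G)\to0$.

### B. The energy estimate (4)

By [2], $M=\mathbb R\times\Sigma$ with metric $-\beta\,dt^2+\gamma_t$, where $\beta>0$ and the level sets of $t$ are spacelike Cauchy surfaces. Choose $t_0,t_1$ with $\operatorname{supp}\rho\subset\{t_0<t<t_1\}$.

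Let $\varphi$ be the retarded solution with real source $h$ supported in $K$. It vanishes near $t=t_0$. For $t\le t_1$ it is supported in the compact set $J^+(K)\cap\{t\le t_1\}$, on which all coefficients are bounded. The Klein–Gordon equation has the form

$$\partial_t^2\varphi-\operatorname{div}_{\gamma_t}(\beta\nabla\varphi)=\pm\beta h+R\varphi,$$

with $R$ a first-order differential operator. Set

$$e(t)=\int_\Sigma\big((\partial_t\varphi)^2+\beta|\nabla\varphi|^2+\varphi^2\big)\,d\mathrm{vol}_{\gamma_t}.$$

Differentiating and integrating by parts gives $e'(t)\le c_1\big(e(t)+\int_\Sigma h^2\,d\mathrm{vol}_{\gamma_t}\big)$, with $c_1$ independent of $h$. Since $e(t_0)=0$, Gronwall's inequality gives $e(t)\le c_2\|h\|_2^2$ on $[t_0,t_1]$. Integrating in $t$ yields $\int\rho\varphi^2\le c_3\|h\|_2^2$. The advanced solution satisfies the same bound by time reversal, and (4) follows.

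## References

1. J. C. Baez, *Wick products of the free Bose field*, J. Funct. Anal. 86 (1989), 211–225.
2. A. N. Bernal and M. Sánchez, *Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes*, Commun. Math. Phys. 257 (2005), 43–50.
3. C. Brouder, N. V. Dang and F. Hélein, *Continuity of the fundamental operations on distributions having a specified wave front set*, Studia Math. 232 (2016), 201–226.
4. L. Bruneau and J. Dereziński, *Bogoliubov Hamiltonians and one-parameter groups of Bogoliubov transformations*, J. Math. Phys. 48 (2007), 022101.
5. R. Brunetti, K. Fredenhagen and M. Köhler, *The microlocal spectrum condition and Wick polynomials of free fields on curved spacetimes*, Commun. Math. Phys. 180 (1996), 633–652.
6. T. Carleman, *Sur les équations intégrales singulières à noyau réel et symétrique*, Uppsala, 1923.
7. M. Falconi, *Self-adjointness criterion for operators in Fock spaces*, Math. Phys. Anal. Geom. 18 (2015); arXiv:1405.6570.
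8. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
9. J. Langerholc and B. Schroer, *On the structure of the von Neumann algebras generated by local functions of the free Bose field*, Commun. Math. Phys. 1 (1965), 215–239.
10. V. Moretti, *Spatial localization of relativistic quantum systems: the commutativity requirement and the locality principle. Part II: a model from local QFT*, arXiv:2604.04173 (2026).
11. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, revised ed., Academic Press, 1980.
12. K. Sanders, *Essential self-adjointness of Wick squares in quasi-free Hadamard representations on curved spacetimes*, J. Math. Phys. 53 (2012), 042502; arXiv:1010.3978.
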